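# Long-term Causal Inference Under Persistent Confounding Without External Validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long-term average effect of a treatment in a confounded observational population when the available short-term experiments were run on other populations. Imbens, Kallus, Mao and Wang identify this effect from sequential short-term outcomes, provided that the unobserved confounder has the same distribution in the experimental and observational data. We remove this condition without adding a pre-treatment proxy. For a finite-valued confounder, a single experiment point identifies the effect outside a null set of parameters, however unrepresentative it is, and we give a root-$n$ estimator. For a general confounder, we assume bridge functions of all orders. Under a separation condition that is determined by the observed law, we derive the exact identified set and a necessary and sufficient condition for point identification. For a $d$-dimensional confounder, $d+1$ experiments are generically necessary and sufficient. No finite number of bridge functions would suffice.

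## 1 Introduction

Experiments rarely last long enough to measure the outcomes that motivate them. A job training trial may follow its participants for six quarters when the policy question concerns employment after five years. Administrative records cover the long run, but treatment in those records is chosen and not assigned. Athey, Chetty and Imbens (2020) proposed combining the two sources. Imbens, Kallus, Mao and Wang (2022; henceforth IKMW) showed that the combination can succeed even when an unobserved confounder $U$ affects the treatment and every later outcome. They use early and late short-term outcomes as proxies for $U$.

The identification results of IKMW (their Theorems 1–3) assume *external validity*: $U$ has the same distribution in both samples, possibly after conditioning on covariates. This is demanding. Ability and motivation affect who takes up a program, and they also affect who enters a trial. When external validity fails, the IKMW formulas average over the wrong population and can have the wrong sign (Section 7). IKMW relax the condition only when two of their three groups of outcomes precede the treatment (their Appendix E.3).

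In this paper, we drop external validity while allowing the treatment to affect every proxy. The difficulty is that such proxies measure $U$ on a different scale in each arm. Even if we recover the latent types among the treated and among the controls, we do not know which corresponds to which. Our main observation is that randomization supplies a correspondence: a type has the same frequency in the two arms of any experiment. We determine exactly how much this identifies.

Our contributions are the following.

- We identify, in each arm, the joint distribution of the latent selection weights and the long-term outcome (Theorem 1). The IKMW formulas are one first-order moment of this distribution.
- When these weights separate the latent types, we give the exact identified set, its endpoints, and a necessary and sufficient condition for point identification (Theorem 2).
- For finite-valued $U$, external validity can be deleted from the discrete model of IKMW at the cost of a null set of parameters (Corollary 1). The effect remains estimable at the root-$n$ rate (Theorem 4).
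- For $d$-dimensional $U$, generic point identification requires exactly $d+1$ experiments, none of which needs to be representative (Theorem 3).

For infinite-valued $U$ we need bounded overlap and an infinite family of bridge functions, where IKMW need a single bridge function. Proposition 3 shows that no finite part of this family is enough.

Section 2 reviews related work and Section 3 states the model. Sections 4 and 5 treat identification and estimation. Section 6 contains extensions, Section 7 an example, and Section 8 conclusions. Proofs are in the Appendix.

## 2 Related Literature

### 2.1 Data Combination for Long-term Effects

Athey et al. (2020), Ghassami et al. (2022) and IKMW all link the two samples through external validity. Obradović (2024) studies partial identification in this design, and Kawato (2026) asks what the experiment should measure. Hung and Chen (2026) let the distribution of $U$ differ between samples. They target the experimental population and use a proxy that the treatment does not affect.

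### 2.2 Proximal Causal Inference and Latent Shift

Bridge functions come from proximal causal inference (Miao, Geng and Tchetgen Tchetgen, 2018; Cui et al., 2024). Tsai et al. (2024) and Iglesias-Alonso et al. (2025) use several domains to handle shifts in $U$. They rely on a proxy with an invariant distribution given $U$, and their rank conditions call for at least as many domains as latent classes. We have no such proxy, and one experiment generically suffices for any finite number of classes.

### 2.3 Latent Variable Models and Label Matching

Recovering a latent variable from three conditionally independent measurements goes back at least to Hu (2008), Hu and Schennach (2008) and Kuroki and Pearl (2014). Here the sample indicator acts as the third measurement. We work with moments and do not invoke their diagonalization theorems. The idea of iterating proxy equations to obtain latent moments appears in Mazaheri, Squires and Uhler (2024).

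Deaner (2022) points out that latent labels may differ across treatment arms, and addresses this with rank invariance. Jun and Zincenko (2026) consider the possible matchings of discrete types across arms in a sensitivity analysis. Our contribution is to match labels through randomization and to characterize the ambiguity that remains. Conditional optimal transport is a familiar source of causal bounds (e.g., Ji, Lei and Spector, 2023). The measure-theoretic ideas behind Lemma 3 are classical (Rokhlin, 1949; Brenier and Gangbo, 2003).

## 3 Problem Setup

Let $A\in\{0,1\}$ be the treatment, $X$ the covariates, and $W=(U,X)$. The potential short-term outcomes are $S(a)=(S_1(a),S_2(a),S_3(a))$, and the potential long-term outcome is $Y(a)\in\mathbb R$. We write $S=S(A)$ and $Y=Y(A)$. All variables take values in standard Borel spaces.

The indicator $G\in\{O,1,\dots,J\}$ records whether a unit belongs to the observational sample or to one of $J\ge1$ experiments. Each value has positive probability, and IKMW have $J=1$. We observe $(G,X,A,S)$ for all units, and $Y$ only when $G=O$. We assume $E[Y^2\mid G=O]<\infty$. The target is
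$$\tau=E[Y(1)-Y(0)\mid G=O].$$

We write $E_a$ and $P_a$ for conditioning on $\{A=a,G=O\}$, and $E_{a,j}$ for conditioning on $\{A=a,G=j\}$. Let $p_a=P(A=a\mid G=O)$. Let $\mu_a$ be the law of $W$ under $P_a$, let $\nu_j$ be its law in experiment $j$, and put $\nu=J^{-1}\sum_j\nu_j$. All assumptions below are for both $a=0$ and $a=1$.

### 3.1 Assumptions on the Samples

**Assumption 1 (Observational data).** $(Y(a),S(a))\perp A\mid W,G=O$, and $0<P(A=1\mid W,G=O)<1$.

**Assumption 2 (Experimental data).** For each $j$, $(S(a),W)\perp A\mid G=j$, and $0<P(A=1\mid G=j)<1$.

**Assumption 3 (Latent invariance and overlap).** $S(a)\perp G\mid W$. The densities $R_{a,j}=d\nu_j/d\mu_a$ exist and are bounded, and $\bar R_a=J^{-1}\sum_jR_{a,j}$ is bounded away from zero.

External validity in IKMW is the independence in Assumption 3 together with $W\perp G$, or $U\perp G\mid X$ in their Section 6.1. We impose neither of the latter two conditions.

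Write $R_a=(R_{a,1},\dots,R_{a,J})$ and define
$$m_a(W)=E[Y(a)\mid W,G=O],\qquad \rho_a=p_a\frac{d\mu_a}{d\nu}=\frac{p_a}{\bar R_a},$$
$$L=\Big(X,\frac{d\nu_1}{d\nu},\dots,\frac{d\nu_J}{d\nu}\Big)=\Big(X,\frac{R_a}{\bar R_a}\Big).$$
The pairs $(X,R_a)$ and $(L,\rho_a)$ determine each other, and the *label* $L$ does not depend on the arm. In the observational population $W$ has density $\rho_0+\rho_1$ with respect to $\nu$, so
$$\tau=\int(\rho_0+\rho_1)(m_1-m_0)\,d\nu. \tag{1}$$

### 3.2 Assumptions on the Short-term Outcomes

The next two assumptions follow IKMW.

**Assumption 4 (Sequential outcomes).** $(Y(a),S_3(a))\perp S_1(a)\mid S_2(a),W,G=O$.

**Assumption 5 (Completeness).** For every $P_a$-square-integrable $g(S_2,W)$:

1. $E_a[g\mid S_3,S_2,X]=0$ implies $g=0$;
2. $E_a[g\mid S_1,S_2,X]=0$ implies $g=0$.

In addition:

3. given $X$, the product of the $P_a$-laws of $S_2$ and $U$ is absolutely continuous with respect to their joint law.

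Part 3 says that no value of $S_2$ rules out a value of $U$. It is implicit in the rank conditions of the discrete example of IKMW.

A *structure* is a joint law of $(G,A,W)$ and the potential outcomes. The space of $U$ may vary between structures. Let $\mathcal M$ be the class of structures satisfying Assumptions 1–5. The *identified set* $\mathcal T$ consists of the values of $\tau$ over all structures in $\mathcal M$ with the given observed law. In particular, the number of latent types is not assumed known.

## 4 Identification

### 4.1 Identification Within an Arm

For $\alpha\in\mathbb N_0^J$, let $R_a^\alpha=\prod_jR_{a,j}^{\alpha_j}$, and let $e_j$ be the $j$th unit vector. We suppress the dependence of bridge functions on $a$.

**Assumption 6 (Bridge functions of all orders).** For every $\alpha$ there are $P_a$-square-integrable functions such that

1. $E_a[q_\alpha(S_1,S_2,X)\mid S_2,W]=R_a^\alpha$;
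2. $E_a[h_\alpha(S_3,S_2,X)\mid S_2,W]=R_a^\alpha$;
3. $E_a[h^Y_\alpha(S_3,S_2,X)\mid S_2,W]=R_a^\alpha\,E_a[Y\mid S_2,W]$.

We take $q_0=h_0=1$. When $J=1$, the selection and outcome bridge functions of IKMW are $q_1$ and $h_0^Y$. Each result below states which parts of Assumption 6 it uses.

**Example 1 (Discrete setting).** Let $S$ and $X$ be finite-valued, and let $U$ take $k$ values, with every value of $(S_2,U,X)$ having positive $P_a$-probability. For $t=1,3$ and all $(s,x)$, suppose the matrix $P_a(S_t=\cdot\mid S_2=s,U=\cdot,X=x)$ has rank $k$. These are the rank conditions in Example 1 and Appendix B.1 of IKMW. Every function of $(S_2,W)$ then has a bridge function on both sides, so Assumptions 5 and 6 hold.

**Example 2 (Gaussian proxies).** Suppose there are no covariates, $U\in\mathbb R^d$ is bounded, and $S_2\mid U$ is nondegenerate Gaussian. In each arm, for $t=1,3$, let
$$S_t\mid S_2,U\sim N(c_t+\Gamma_tS_2+\Lambda_tU,\ \Sigma_t),$$
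where $\Lambda_t$ has rank $d$. The function $\exp\{v^\top(S_t-c_t-\Gamma_tS_2)-v^\top\Sigma_tv/2\}$ has conditional mean $\exp(v^\top\Lambda_tU)$, so every exponential of $U$ has a bridge function. These exponentials, multiplied by bounded functions of $S_2$, span a dense subspace, which gives Assumption 5. Assumption 6(1)–(2) holds whenever each $R_{a,j}$ is a finite sum of exponentials. This covers logistic treatment selection combined with exponential tilts between samples.

Bridge functions can be learned recursively from the observed law. Consider the following equations, for all $\alpha$, all $j$ and all bounded $\varphi$:
$$E_a[q_{\alpha+e_j}\,\varphi(S_3,S_2,X)]=E_{a,j}[q_\alpha\,\varphi(S_3,S_2,X)], \tag{2}$$
$$E_a[h_{\alpha+e_j}\,\varphi(S_1,S_2,X)]=E_{a,j}[h_\alpha\,\varphi(S_1,S_2,X)]. \tag{3}$$

**Lemma 1.** *Suppose Assumptions 1–4 hold, and consider square-integrable families with $q_0=h_0=1$.*

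- *Under Assumption 5(1), $(q_\alpha)$ satisfies Assumption 6(1) if and only if it solves (2).*
- *Under Assumption 5(2), $(h_\alpha)$ satisfies Assumption 6(2) if and only if it solves (3).*
- *Under Assumption 5(2), $(h^Y_\alpha)$ satisfies Assumption 6(3) if and only if it solves (3) and $E_a[Y-h_0^Y\mid S_1,S_2,X]=0$.*

Thus Assumption 6 restricts only the observed law. If it holds for one structure in $\mathcal M$, it holds for every observationally equivalent one.

**Theorem 1.** *Suppose Assumptions 1–4 hold, together with either*

*(a) Assumptions 5(1) and 6(1), or*

*(b) Assumptions 5(2) and 6(2)–(3).*

*Then the law of $(L,\rho_a)$ under $\nu$ and the function $M_a(L,\rho_a)=E_\nu[m_a\mid L,\rho_a]$ are identified. In case (a), the law of $(X,Y,R_a)$ under $P_a$ is also identified, through*
$$E_a[R_a^\alpha\,\varphi(X,Y)]=E_a[q_\alpha\,\varphi(X,Y)]\quad\text{for all bounded }\varphi. \tag{4}$$

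**Remark 1 (Connection to IKMW).** If $J=1$ and $W\perp G$, then $\rho_0+\rho_1=1$. Equation (1) then needs only the single moment
$$\int m_a\,d\nu=E_a[R_aY]=E_{a,1}[h^Y_0]=E_a[q_1Y].$$
The last two expressions are Theorems 1 and 2 of IKMW. Without external validity, (1) contains the cross-arm products $\rho_0m_1$ and $\rho_1m_0$, to which we now turn.

### 4.2 The Identified Set

Call a structure *separated* if, for each $a$, $W$ is almost surely a function of $(L,\rho_a)$. With one experiment, this says that distinct types with the same covariates have distinct selection weights.

**Lemma 2.** *If a structure in $\mathcal M$ satisfies Assumption 6(1)–(2) and is separated, then every observationally equivalent structure in $\mathcal M$ is separated.*

A *relabeling* is a bimeasurable, $\nu$-preserving bijection $\sigma$ between full-measure subsets of the space of $W$ such that $L\circ\sigma=L$. Put
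$$\delta=E[(2A-1)Y\mid G=O],\qquad Z_1=(m_1,\rho_1),\qquad Z_0=(\rho_0,-m_0),$$
and define
$$\tau_\sigma=\int(\rho_1+\rho_0\circ\sigma)(m_1-m_0\circ\sigma)\,d\nu=\delta+\int Z_1\cdot(Z_0\circ\sigma)\,d\nu. \tag{5}$$

The frequency of a type gives a second arm-invariant label. Let
$$\beta(w)=\nu(\{w\}\mid L=L(w)),\qquad B=(L,\beta).$$
Let $C^-(b)$ and $C^+(b)$ be the minimum and maximum of $E[\zeta_0\cdot\zeta_1]$ over all couplings in which $\zeta_a$ has the $\nu$-law of $Z_a$ given $B=b$. These are optimal transport problems in the plane.

**Lemma 3.** *For every structure in $\mathcal M$, each $\tau_\sigma$ belongs to $\mathcal T$, and*
$$\inf_\sigma\tau_\sigma=\delta+E_\nu[C^-(B)],\qquad \sup_\sigma\tau_\sigma=\delta+E_\nu[C^+(B)]. \tag{6}$$
*If $\beta=0$ almost surely, the values $\tau_\sigma$ are dense between these endpoints.*

Our main result says that relabeling is the only ambiguity.

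**Theorem 2.** *Suppose a structure in $\mathcal M$ satisfies Assumption 6(1)–(2) and is separated. Then:*

*(a) $\mathcal T=\{\tau_\sigma:\sigma\text{ is a relabeling}\}$.*

*(b) The infimum and supremum of $\mathcal T$ are given by (6), and all terms in (6) are identified. If $\beta=0$ almost surely, the closure of $\mathcal T$ is the whole interval between them.*

*(c) $\tau$ is point identified if and only if there is a function $\kappa(B)$ such that $m_0-\kappa(B)\rho_0$ and $m_1-\kappa(B)\rho_1$ are both almost surely functions of $B$. In particular, $\tau$ is point identified whenever $B$ determines $W$.*

### 4.3 How Many Experiments Are Needed?

For a finite-valued confounder, the answer is one.

**Corollary 1.** *Let $J=1$, and suppose Assumptions 1–4 and the conditions of Example 1 hold. Suppose that, for each $x$, each of the three functions $\nu(u\mid x)$, $\rho_0(u,x)$ and $\rho_1(u,x)$ takes $k$ distinct values as $u$ varies. In each arm, list the support points of $\rho_a$ given $X=x$ in increasing order of their $\nu$-probabilities $\nu_1^*(x)<\dots<\nu^*_k(x)$. Denote these points by $\rho_{a,i}(x)$ and the corresponding values of $M_a$ by $M_{a,i}(x)$. Then $\tau$ is point identified:*
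$$\tau=E_\nu\sum_{i=1}^k\nu^*_i(X)\,\{\rho_{0,i}(X)+\rho_{1,i}(X)\}\,\{M_{1,i}(X)-M_{0,i}(X)\}.$$
*The distinctness conditions fail only on a Lebesgue-null set of parameters. This is true both in the full model and within the externally valid submodel.*

For a continuous confounder, we define genericity through exponential tilts. Suppose there are no covariates, and let $\Omega\subset\mathbb R^d$ be bounded, open and connected. Fix any structure in $\mathcal M$ in which $\nu_j$ and $\mu_a$ have positive $C^1$ densities $f_j$ and $g_a$ on $\Omega$. For $\theta\in(\mathbb R^d)^J$ and $\eta\in(\mathbb R^d)^2$, replace these by densities proportional to
$$f_j(u)\,e^{\theta_j^\top u}\qquad\text{and}\qquad g_a(u)\,e^{\eta_a^\top u}.$$
Keep the law of $(G,A)$ and the laws of the potential outcomes given $U$.

**Theorem 3.** *Every tilted structure belongs to $\mathcal M$. For Lebesgue-almost every $(\theta,\eta)$, the following hold.*

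*(a) If $J\ge d+1$, the structure is separated and $B$ determines $U$. Hence $\tau$ is point identified whenever Assumption 6(1)–(2) holds.*

*(b) If $J\le d$ and at least one of $m_0,m_1$ is $C^1$ and nonconstant, the closure of $\mathcal T$ contains a nondegenerate interval. This is so whether or not bridge functions exist.*

In Example 2, Assumption 6(1)–(2) holds for all tilts if each $f_j/g_a$ is a finite sum of exponentials. Part (a) does not require $L$ to be injective, because types with the same label are told apart by their frequencies.

## 5 Estimation and Inference

We consider Example 1 with $J=1$ and an i.i.d. sample of size $n$. We omit $X$, which can be handled by stratification. Fix an arm $a$. For each value $s$ of $S_2$, define:

- the matrix $\mathbf O_s$ with entries $P_a(S_1=i,S_2=s,S_3=l)$;
- the same matrix $\mathbf E_s$ computed in arm $a$ of the experiment;
- the vector $\mathbf y_s$ with entries $E_a[Y\,1\{S_1=i,S_2=s\}]$.

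With $^+$ denoting the pseudoinverse, the proof of Theorem 4 shows that
$$c_t:=\sum_s\mathbf 1^\top(\mathbf E_s\mathbf O_s^+)^t\mathbf O_s\mathbf 1=E_a[R_a^t],\qquad d_t:=\sum_s\mathbf 1^\top(\mathbf E_s\mathbf O_s^+)^t\mathbf y_s=E_a[R_a^tY]. \tag{7}$$
We invert these moments by the Hankel matrix method (e.g., Lindsay, 1989).

**Definition 1.**

1. For one fixed arm and one fixed $s$, let $\hat k$ be the number of singular values of $\hat{\mathbf O}_s$ exceeding $n^{-1/4}$. Evaluate (7) at sample averages, truncating each $\hat{\mathbf O}_s$ to rank $\hat k$ before taking its pseudoinverse.
2. In each arm, let $\hat R_{a,1}<\dots<\hat R_{a,\hat k}$ be the eigenvalues of $(\hat c_{i+l})^{-1}(\hat c_{i+l+1})$, where $0\le i,l<\hat k$.
3. Solve $\sum_i\hat\mu_{a,i}\hat R_{a,i}^t=\hat c_t$ and $\sum_i\hat\mu_{a,i}\hat m_{a,i}\hat R_{a,i}^t=\hat d_t$ for $0\le t<\hat k$. Set $\hat\nu_{a,i}=\hat R_{a,i}\hat\mu_{a,i}$ and $\hat\rho_{a,i}=\hat p_a/\hat R_{a,i}$.
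4. For each permutation $\pi$ of $\{1,\dots,\hat k\}$, compute
$$\hat\tau_\pi=\hat\delta+\sum_i\hat\nu_{1,i}\big(\hat m_{1,i}\hat\rho_{0,\pi(i)}-\hat\rho_{1,i}\hat m_{0,\pi(i)}\big),\qquad \hat\Delta_\pi=\max_i|\hat\nu_{1,i}-\hat\nu_{0,\pi(i)}|.$$
Let $\hat\Pi=\{\pi:\hat\Delta_\pi\le n^{-1/4}\}$, and let $\hat\tau$ be $\hat\tau_\pi$ at a minimizer of $\hat\Delta_\pi$.

If a step is undefined, set the output arbitrarily. Denote population versions by dropping hats, and let $\Pi=\{\pi:\Delta_\pi=0\}$.

**Theorem 4.** *Suppose Assumptions 1–4 and the conditions of Example 1 hold, and the structure is separated. Then $\mathcal T=\{\tau_\pi:\pi\in\Pi\}$ and $P(\hat\Pi=\Pi)\to1$. For each $\pi$,*
$$\sqrt n(\hat\tau_\pi-\tau_\pi)\rightsquigarrow N(0,v_\pi),$$
*and the delta-method estimate $\hat v_\pi$ is consistent. Consequently:*

*(a) If the frequencies $\nu(u)$ are distinct, $\sqrt n(\hat\tau-\tau)$ is asymptotically centered normal.*

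*(b) If $v_\pi>0$ for all $\pi\in\Pi$, the set $\bigcup_{\pi\in\hat\Pi}\big[\hat\tau_\pi\pm z_{1-\gamma/2}\sqrt{\hat v_\pi/n}\big]$ covers $\tau$ with asymptotic probability at least $1-\gamma$, even if frequencies are tied.*

These statements are pointwise in the data distribution. We claim neither uniformity near ties nor efficiency.

## 6 Extensions

### 6.1 Results Without Separation

Theorem 1 gives valid bounds without separation. Draw $W\sim\nu$, and draw each $Y(a)$ from its observational law given $W$. Define $\tilde C^\pm(L)$ in the same way as $C^\pm$, but conditioning on $L$ and using $Y(a)$ in place of $m_a$.

**Proposition 1.** *In case (a) of Theorem 1,*
$$\delta+E_\nu[\tilde C^-(L)]\le\tau\le\delta+E_\nu[\tilde C^+(L)].$$
*Both bounds are identified. They coincide if $\rho_0$ and $\rho_1$ are functions of $L$.*

A shape restriction gives point identification from one experiment for an arbitrary confounder. The argument is quantile matching, as in Athey and Imbens (2006).

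**Proposition 2.** *Under the conditions of Theorem 1, suppose that $\rho_0=\phi(\rho_1,L)$ for an unknown function $\phi$ that is strictly decreasing in its first argument. Let $r_a(t)$ be the $t$-quantile of $\rho_a$ given $L$ under $\nu$. Then*
$$\tau=E_\nu\int_0^1\{r_1(t)+r_0(1-t)\}\,\{M_1(L,r_1(t))-M_0(L,r_0(1-t))\}\,dt.$$

External validity is the special case $\phi(r,L)=1-r$. Its version conditional on covariates replaces the constant $1$ by a function of $X$. Proposition 2 needs only the ordering that these conditions imply.

### 6.2 Finitely Many Bridge Functions Are Not Enough

One might hope to prove Theorem 2 from completeness and the two bridge functions of IKMW alone. This is impossible, even when $L$ determines $U$.

**Proposition 3.** *For every integer $\ell\ge1$ there are two observationally equivalent structures in $\mathcal M$, with $J=2$ and $U\in[-1,1]$, such that:*

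- *in both, $L$ determines $U$;*
- *both satisfy Assumption 6(1)–(3) for all $\alpha$ with $\sum_j\alpha_j\le\ell$;*
- *their values of $\tau$ are nonzero and have opposite signs.*

## 7 Numerical Illustration

Consider two types, with any proxies satisfying Example 1.

| Type $u$ | $P(U=u,A=1\mid G=O)$ | $P(U=u,A=0\mid G=O)$ | $m_1$ | $m_0$ |
|---|---|---|---|---|
| 1 | 0.1 | 0.2 | 0.7 | 0.4 |
| 2 | 0.3 | 0.4 | 0.3 | 0.5 |

The true effect is $\tau=0.3(0.3)+0.7(-0.2)=-0.05$.

Suppose the experiment has type frequencies $(0.8,0.2)$. The formulas in Remark 1 return $+0.20$. Theorem 1 recovers the triples (frequency, $\rho_a$, $m_a$):

- in the treated arm, $(0.8,0.125,0.7)$ and $(0.2,1.5,0.3)$;
- in the control arm, $(0.8,0.25,0.4)$ and $(0.2,2,0.5)$.

Matching them by frequency gives $0.8(0.375)(0.3)+0.2(3.5)(-0.2)=-0.05$.

If the experimental frequencies are instead $(0.5,0.5)$, both matchings are admissible, and $\mathcal T=\{-0.05,0.05\}$. So the distinct-frequency condition in Corollary 1 cannot simply be omitted.

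## 8 Conclusions

An experiment does not have to represent the target population in order to identify a long-term effect under persistent confounding. Randomization preserves the frequencies of latent types across arms, and these frequencies can align post-treatment proxies. One experiment generically suffices for a finite-valued confounder. For a $d$-dimensional confounder, $d+1$ experiments are generically necessary, and they are sufficient given bridge functions of all orders.

Two questions remain open. Without separation we obtain an inner set (Lemma 3) and outer bounds (Proposition 1), but not the exact identified set. Our estimation theory covers only the discrete setting.

## Appendix: Proofs

### A.1 Supporting Facts

Let $Q_a(\cdot\mid w)$ be the law of $(S(a),Y(a))$ given $W=w$ and $G=O$. By Assumptions 1–3, the law of $S$ given $W$ is the same in arm $a$ of every sample. The law of $W$ is $\mu_a$ in the observational arm and $\nu_j$ in experiment $j$. Hence, for every $P_a$-integrable $\varphi$,
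$$E_{a,j}[\varphi(S,W)]=E_a[R_{a,j}\,\varphi(S,W)]. \tag{A1}$$
By Assumption 1, $(S,Y)$ has law $Q_a(\cdot\mid W)$ given $W$ under $P_a$. So $E_a[Y\mid W]=m_a$, and Assumption 4 gives
$$S_1\perp(S_3,Y)\mid S_2,W\quad\text{under }P_a. \tag{A2}$$
The measures $\nu,\mu_0,\mu_1$ have bounded densities with respect to one another. In particular, $Z_0,Z_1\in L^2(\nu)$. We write $K\varphi=E_a[\varphi\mid S_2,W]$.

### A.2 Proofs for Section 4.1

**Proof of Lemma 1.** By (A1) and (A2), the left side of (2) minus its right side equals
$$E_a\big[(Kq_{\alpha+e_j}-R_{a,j}Kq_\alpha)\,\varphi(S_3,S_2,X)\big].$$
The expression in parentheses is a square-integrable function of $(S_2,W)$. By Assumption 5(1), (2) holds for all $\varphi$ if and only if $Kq_{\alpha+e_j}=R_{a,j}Kq_\alpha$. Since $Kq_0=1$, these identities are equivalent to $Kq_\alpha=R_a^\alpha$ for all $\alpha$.

Exchanging $S_1$ and $S_3$ gives the claim for $h_\alpha$ and the recursion for $h^Y_\alpha$. Finally, (A2) gives
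$$E_a[Y-h_0^Y\mid S_1,S_2,X]=E_a[KY-Kh^Y_0\mid S_1,S_2,X].$$
By Assumption 5(2), this vanishes if and only if $Kh_0^Y=KY$. ∎

**Proof of Theorem 1.** By Lemma 1, any solutions of the observed equations are bridge functions. In case (a), (A2) gives (4). In case (b), iterated expectations give
$$E_a[R_a^\alpha\varphi(X)]=E_a[h_\alpha\varphi(X)],\qquad E_a[R_a^\alpha Y\varphi(X)]=E_a[h^Y_\alpha\varphi(X)].$$
The vector $R_a$ is bounded, and a finite signed measure with bounded support is determined by its moments. In case (a) we therefore obtain the $P_a$-law of $(X,Y,R_a)$. In both cases we obtain the $P_a$-law of $(X,R_a)$ and the regression $E_a[Y\mid X,R_a]=E_a[m_a\mid X,R_a]$.

Now $d\nu=\bar R_a\,d\mu_a$, and $\bar R_a$ is a positive function of $R_a$. Reweighting by $\bar R_a$ thus gives the $\nu$-law of $(X,R_a)$ and leaves the regression unchanged. Lastly, $(L,\rho_a)$ is a known bijective function of $(X,R_a)$. ∎

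### A.3 Proofs for Section 4.2

**Proof of Lemma 2.** Fix $a$ and put $H=(R_a,S_2,X)$. By Lemma 1, all observationally equivalent structures in $\mathcal M$ share the bridge functions $q_\alpha$ and $h_\alpha$. For bounded $\varphi(S_1,S_2,X)$ and $\psi(S_3,S_2,X)$, (A2) gives
$$E_a[R_a^\alpha\varphi]=E_a[h_\alpha\varphi],\qquad E_a[R_a^\alpha\psi]=E_a[q_\alpha\psi].$$
So these structures share the laws of $(H,S_1)$ and of $(H,S_3)$. They therefore share the value of
$$\Delta(\varphi,\psi)=E_a[\varphi\psi]-E_a\big[E_a(\varphi\mid H)\,E_a(\psi\mid H)\big].$$

Let $\mathsf P$ be the orthogonal projection of $L^2(S_2,W)$ onto $L^2(H)$. By (A2),
$$\Delta(\varphi,\psi)=\langle K\varphi,(I-\mathsf P)K\psi\rangle.$$
By Assumption 5(1)–(2), the functions $K\varphi$ are dense in $L^2(S_2,W)$, and so are the functions $K\psi$. Hence $\Delta\equiv0$ if and only if $\mathsf P=I$, that is, if and only if $W$ is a function of $H$.

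This holds in the separated structure, so it holds in every equivalent one. In such a structure, Assumption 5(3) shows that the identity expressing $W$ as a function of $H$ remains true when $S_2$ is drawn independently of $W$ given $X$. Under that law, and given $(X,R_a)$, $W$ is both independent of $S_2$ and a function of $S_2$. It is therefore degenerate given $(X,R_a)$. ∎

**Proof of Lemma 3.**

*Step 1: relabelings are observationally equivalent.* Given $\sigma$, keep the law of $(G,A)$, the laws $\nu_j$, and $\mu_1$. Give $W$ the density $(\rho_0\circ\sigma)/p_0$ with respect to $\nu$ in the observational control arm. Given $(W,A,G)$, draw $(S(1),Y(1))$ from $Q_1(\cdot\mid W)$ and, independently, $(S(0),Y(0))$ from $Q_0(\cdot\mid\sigma W)$. Assumptions 1–3 hold by construction.

The treated arms are unchanged. Since $\sigma$ preserves $\nu$ and $L$, it fixes $X$ and preserves every $\nu_j$. Thus, in the control arm of each sample, $\sigma W$ and the observed variables have the joint law that $W$ and the observed variables had before. The observed law is unchanged. Assumptions 4 and 5 are preserved because $\sigma$ is a bijection fixing $X$. By (1), the new effect is $\tau_\sigma$.

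*Step 2: the bounds are valid.* Let $\nu_b$ be the law of $W$ given $B=b$. Given $L$, the variable $\beta$ takes countably many values. So $\nu_b$ is uniform on a finite set if $\beta>0$, and atomless if $\beta=0$.

By uniqueness of disintegration, a relabeling preserves almost every conditional law given $L$. Being injective, it preserves the masses of atoms, so $B\circ\sigma=B$. Given $B=b$, the pair $(\sigma W,W)$ is therefore a coupling of $\nu_b$ with itself. By (5), $\tau_\sigma$ lies between the right sides in (6).

*Step 3: reduction to simple functions.* By the gluing lemma, every coupling of the conditional laws of $Z_0$ and $Z_1$ lifts to a coupling of $\nu_b$ with itself. Replace $Z_0$ and $Z_1$ by functions within $\epsilon$ of them in $L^2(\nu)$. By Cauchy–Schwarz, the last integral in (5) changes by $O(\epsilon)$ uniformly in $\sigma$, and $C^\pm(B)$ changes by $O(\epsilon)$ in $L^1$. It therefore suffices to treat finite-valued $Z_0$ and $Z_1$. The same approximation shows that $C^\pm$ are measurable.

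Let $D_i$ and $D'_l$ be the level sets of $Z_1$ and $Z_0$. A coupling is now a nonnegative table $t_{il}(b)$ with margins $\nu_b(D_i)$ and $\nu_b(D_l')$. Choose an optimal vertex measurably, for example by taking the first optimal basis in a fixed list. If $\nu_b$ is uniform on $N$ points, the entries of this vertex are multiples of $1/N$, by integrality of transportation polytopes.

*Step 4: every such table comes from a relabeling.* Choose a Borel injection $\iota$ of the space of $W$ into $\mathbb R$ with $\iota(D_i)\subset(i,i+1)$. Put $V=\nu_B(\{w:\iota(w)\le\iota(W)\})$. Given $B$, the variable $V$ is uniform on $\{1/N,\dots,1\}$ or on $(0,1]$. The conditional quantile function recovers $W$ from $(B,V)$. In these coordinates, the sets $D_i$ are consecutive intervals of lengths $\nu_b(D_i)$. Construct $V'$ in the same way from the sets $D'_l$.

Cut the $i$th interval for $V$, and the $l$th interval for $V'$, into half-open pieces of lengths $t_{il}(b)$. Translate piece $(i,l)$ in the first coordinates onto piece $(i,l)$ in the second. This defines a relabeling that realizes the table, which proves (6).

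If $\beta=0$ almost surely, there is no integrality constraint. Every convex combination of the minimizing and maximizing tables can then be realized, which proves density. ∎

**Lemma 4.** *Let $V_a(b)$ be the range of the covariance matrix of $Z_a$ under $\nu_b$. Then $C^-(b)=C^+(b)$ if and only if $V_0(b)\perp V_1(b)$.*

*Proof.* The centered vector $Z_a$ lies in $V_a(b)$ almost surely. So orthogonality makes all couplings give the same value.

Conversely, let $\varphi$ and $\psi$ have $\nu_b$-mean zero and be bounded by one. Then $\{1+\varphi(w)\psi(v)\}\,\nu_b(dw)\nu_b(dv)$ is a coupling. Comparing it with the product coupling gives
$$\int\varphi Z_0\,d\nu_b\cdot\int\psi Z_1\,d\nu_b=0.$$
The vectors $\int\varphi Z_a\,d\nu_b$ span $V_a(b)$, because $t$ is orthogonal to all of them exactly when $t\cdot Z_a$ is constant. ∎

**Proof of Theorem 2.** (a) Lemma 3 gives one inclusion. For the other, take an observationally equivalent structure in $\mathcal M$, and mark its objects with primes. By Lemmas 1 and 2 it has the same bridge functions and is separated. By Theorem 1, $(L',\rho'_a)$ under $\nu'$ has the law of $(L,\rho_a)$ under $\nu$. By separation, $m_a=M_a(L,\rho_a)$ and $m_a'=M_a(L',\rho_a')$ with the same function $M_a$.

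Both maps $(L,\rho_a)$ and $(L',\rho_a')$ have measurable inverses almost everywhere. Hence $\chi_a=(L,\rho_a)^{-1}\circ(L',\rho_a')$ is an isomorphism from $\nu'$ to $\nu$, and
$$(L',\rho_a',m_a')=(L,\rho_a,m_a)\circ\chi_a.$$
So $\sigma=\chi_0\circ\chi_1^{-1}$ is a relabeling. Changing variables by $\chi_1$ in (1) gives $\tau'=\tau_\sigma$.

(b) The endpoint and density claims follow from (a) and Lemma 3. Under separation, $\beta$ is the conditional probability, given $L$, of the realized value of $\rho_a$. Thus $(B,Z_a)$ is an identified function of $(L,\rho_a)$, and the terms in (6) are identified.

(c) By (b) and Lemma 4, $\tau$ is point identified if and only if $V_0(B)\perp V_1(B)$ almost surely. If $\kappa$ exists, then $V_1\subset\mathbb R(\kappa,1)$ and $V_0\subset\mathbb R(1,-\kappa)$, and these lines are orthogonal.

Conversely, assume orthogonality. Where $\nu_b$ is a point mass, take $\kappa=0$. Elsewhere, separation makes both $\rho_0$ and $\rho_1$ nonconstant under $\nu_b$. Then $V_0$ and $V_1$ are nonzero orthogonal subspaces of $\mathbb R^2$, and $V_1$ contains a vector with nonzero second coordinate. Hence $V_1=\mathbb R(\kappa,1)$ and $V_0=\mathbb R(1,-\kappa)$, with
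$$\kappa=\operatorname{Cov}(m_1,\rho_1\mid B)/\operatorname{Var}(\rho_1\mid B).$$
This says that $m_a-\kappa\rho_a$ is constant given $B$ for both arms. ∎

### A.4 Proofs for Section 4.3

**Proof of Corollary 1.** Here $L$ is equivalent to $X$, and $\beta=\nu(U\mid X)$. The distinctness conditions say that the structure is separated and that $B$ determines $W$. So Theorem 2 applies. The $i$th entries of the two lists refer to the same type, and the displayed formula is (1).

Each tie is the zero set of a nonzero polynomial in the cell probabilities. In the externally valid submodel, $\rho_1$ is the propensity score and $\rho_0=1-\rho_1$. Ties there are equalities between free parameters, so they again form a null set. ∎

**Proof of Theorem 3.** Tilting multiplies the law in each observational arm by a function of $U$ that is bounded above and away from zero. This preserves Assumptions 1–5. For completeness, multiply $g$ by that function and apply the original condition.

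The label $L$ is in bijection with
$$\lambda(u)=\big(\log\{f_j(u)/f_1(u)\}+(\theta_j-\theta_1)^\top u\big)_{j=2}^J.$$
Let $\Theta$ be the matrix with rows $(\theta_j-\theta_1)^\top$, and use $(\Theta,\theta_1,\eta)$ as parameters. Disintegrations can be chosen jointly measurable in the parameters, so the exceptional sets below are measurable.

At each $u$, the Jacobian of $\lambda$ is a fixed matrix plus $\Theta$, so it has full rank for almost every $\Theta$. By Fubini, for almost every $\Theta$, it has full rank on an open set $\Omega_0$ of full measure. Fix such a $\Theta$.

(a) If $J-1\ge d$, then $\lambda$ is locally injective on $\Omega_0$. Its fibers in $\Omega_0$ are countable, so the conditional laws given $\lambda$ are purely atomic. Let $\beta^0$ denote the conditional masses when $U$ has density $f_1$.

The density of $\nu$ is $f_1(u)e^{\theta_1^\top u}$ times a positive function of $\lambda(u)$. For two atoms $u,u'$ in the same fiber, it follows that
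$$\frac{\beta(u)}{\beta(u')}=\frac{\beta^0(u)}{\beta^0(u')}\,e^{\theta_1^\top(u-u')},\qquad \frac{\rho_a(u)}{\rho_a(u')}=\frac{g_a(u)f_1(u')}{g_a(u')f_1(u)}\,e^{(\eta_a-\theta_1)^\top(u-u')}.$$
If $u\ne u'$, each ratio equals one only on a hyperplane of values of $(\theta_1,\eta)$.

Apply Fubini to a pair of conditionally independent draws given $\lambda$, under $f_1$. For almost every $(\theta_1,\eta)$, distinct atoms in almost every fiber have distinct values of $\beta$, of $\rho_0$ and of $\rho_1$. So each of $B$, $(L,\rho_0)$ and $(L,\rho_1)$ determines $U$. Theorem 2(c) completes the proof.

(b) If $J-1<d$, then near every point of $\Omega_0$ the map $\lambda$ extends to a coordinate system with at least one further coordinate. The conditional laws given $\lambda$ are therefore atomless. Thus $\beta=0$, and $B$ is equivalent to $L$.

By symmetry, suppose $m_1$ is $C^1$ and nonconstant, and choose $u_0$ with $\nabla m_1(u_0)\neq0$. For almost every $\Theta$, the map $(\lambda,m_1)$ has rank $J$ at $u_0$. Near $u_0$ it pushes $\nu$ forward to an absolutely continuous measure on $\mathbb R^J$, which cannot be carried by a graph. So $m_1$ is not a function of $\lambda$.

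Draw $w,w',v,v'$ independently from $\nu$ given $\lambda$. With positive probability, $w\neq w'$ and $m_1(v)\ne m_1(v')$. If $V_0\perp V_1$ almost surely, then almost surely
$$\{\rho_0(w)-\rho_0(w')\}\{m_1(v)-m_1(v')\}=\{\rho_1(v)-\rho_1(v')\}\{m_0(w)-m_0(w')\}.$$
Fix $\theta$, $\eta_1$ and a quadruple of the kind just described. As an equation in $\eta_0$, the last display has the form
$$k_1e^{\eta_0^\top w}-k_2e^{\eta_0^\top w'}-k_3\int_\Omega g_0(u)e^{\eta_0^\top u}\,du=0,\qquad k_1,k_2>0.$$
The left side is the Laplace transform of a compactly supported signed measure with an atom at $w$. It is real analytic and not identically zero, so its zero set is null.

The law of the quadruple does not depend on $\eta_0$. By Fubini, for almost every $\eta_0$, orthogonality fails with positive probability. Lemmas 3 and 4 now give the interval. ∎

### A.5 Proof for Section 5

**Proof of Theorem 4.** Fix an arm. Let $F_s(i,u)=P_a(S_1=i,S_2=s\mid U=u)$ and $N_s(l,u)=P_a(S_3=l\mid S_2=s,U=u)$. Both matrices have full column rank $k$. Let $D_\mu$ and $D_R$ be the diagonal matrices of $\mu_a$ and $R_a$. By (A1) and (A2),
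$$\mathbf O_s=F_sD_\mu N_s^\top,\qquad \mathbf E_s=F_sD_RD_\mu N_s^\top,\qquad \mathbf y_s=F_sD_\mu\big(E_a[Y\mid S_2=s,U=u]\big)_u.$$
Thus $\mathbf E_s\mathbf O_s^+=F_sD_RF_s^+$, and (7) follows by summing over $s$.

Let $\mathbf V=(R_a(u)^i)_{0\le i<k,\,u}$. This Vandermonde matrix is invertible by separation. The two Hankel matrices are $\mathbf VD_\mu\mathbf V^\top$ and $\mathbf VD_\mu D_R\mathbf V^\top$. At the population values, Definition 1 therefore returns the true $R_a,\mu_a,m_a,\nu$ and $\rho_a$, listed in increasing order of $R_a$. The elements of $\Pi$ correspond to the relabelings, so Theorem 2 gives $\mathcal T=\{\tau_\pi:\pi\in\Pi\}$.

The inputs are smooth functions of finitely many sample means with finite variances. Weyl's inequality gives $P(\hat k=k)\to1$. Near the truth, each of the following is smooth:

- the rank-$k$ truncated pseudoinverse, because of the gap after the $k$th singular value;
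- the eigenvalues, which are simple and so remain real;
- the solutions of the Vandermonde systems.

The delta method gives joint asymptotic normality of the $\hat\tau_\pi$ and consistency of $\hat v_\pi$. It also gives $\hat\Delta_\pi=\Delta_\pi+O_P(n^{-1/2})$, so $P(\hat\Pi=\Pi)\to1$.

The true matching $\pi^*$ belongs to $\Pi$ and has $\tau_{\pi^*}=\tau$. This proves (b). If the frequencies are distinct, then $\Pi=\{\pi^*\}$, which proves (a). ∎

### A.6 Proofs for Section 6

**Proof of Proposition 1.** By (1), the draw described in Section 6.1 satisfies $\tau=\delta+E[\rho_0Y(1)-\rho_1Y(0)]$. Given $L$, this draw is one of the couplings that define $\tilde C^\pm$, which proves the inequalities. The marginal laws are identified by (4), after reweighting by $\bar R_a$. If both $\rho_a$ are constant given $L$, all couplings give the same value. ∎

**Proof of Proposition 2.** The pairs $(L,\rho_0)$ and $(L,\rho_1)$ generate the same $\sigma$-field. We may therefore replace each $m_a$ by $M_a$ in (1). Given $L$, the pair $(\rho_1,\rho_0)$ is countermonotone. It thus has the law of $(r_1(T),r_0(1-T))$ with $T$ uniform on $(0,1)$. ∎

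**Proof of Proposition 3.** Let $X$ and $S_2$ be constant. Let $\mu_1=\nu$ be uniform on $[-1,1]$. Give $\nu_1$ and $\nu_2$ the densities $1\pm u/2$ with respect to $\nu$, and give $\mu_0$ a density proportional to $1/(2+u)$. Then $L$ determines $U$, each $R_{1,j}$ is linear, and each $R_{0,j}$ is quadratic. Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\nu)$, and let $P_N$ be the Legendre polynomial of degree $N$. Fix $N>2\ell+1$.

*Step 1: two systems with equal inner products.* For a finite-dimensional space $\mathcal F$ of pairs of polynomials, put $\mathcal F^+=\mathcal F+u\mathcal F$. Call two such spaces $(\mathcal F,\mathcal G)$ *admissible* if:

1. both coordinate projections are injective on $\mathcal F^+$ and on $\mathcal G^+$;
2. $\langle f,u^eg\rangle=\langle f',u^eg'\rangle$ for $e=0,1$, all $(f,f')\in\mathcal F$ and all $(g,g')\in\mathcal G$.

Start with
$$\mathcal F=\{(p,p):\deg p\le\ell\},\qquad \mathcal G=\{(p+rP_N,\ p-rP_N):\deg p,\deg r\le\ell\}.$$
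These spaces are admissible, because $N>\ell+1$ and $P_N$ is orthogonal to all polynomials of degree at most $2\ell+1$.

Given a polynomial $t$ and $\epsilon>0$, put $f=t+\epsilon P_M$, where $M$ exceeds the degrees of $t$ and of all polynomials occurring in $\mathcal F^+$ and $\mathcal G^+$. By condition 1, the map $g'\mapsto\langle f,g\rangle$, for $(g,g')\in\mathcal G^+$, is a well-defined linear functional on a finite-dimensional space of polynomials. Represent it by a polynomial. Add a Legendre polynomial whose degree exceeds all degrees used so far, and call the sum $f'$. It represents the same functional.

Adjoining $(f,f')$ to $\mathcal F$ preserves condition 2 by construction. It preserves condition 1 by comparison of degrees. By symmetry, we can approximate $t$ in this way in either coordinate of either space.

Repeat this for every rational polynomial $t$, in all four positions, with $\epsilon\to0$. We obtain sequences of pairs $(f_i,f_i')_{i\ge1}$ and $(g_i,g_i')_{i\ge1}$ whose spans contain the initial spaces and satisfy condition 2. Each of the four coordinate sequences has dense span in $L^2(\nu)$. Rescale each pair so that both entries are bounded by $1/4$.

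*Step 2: the structures.* In arm 1, let $S_1\perp(S_3,Y)\mid U$, and for $i\ge1$ and $s,y\in\{-1,1\}$ set
$$P(S_1=(i,s)\mid u)=2^{-i-1}\{1+sf_i(u)\},$$
$$P(S_3=(i,s),Y=y\mid u)=2^{-i-2}\{1+sg_i(u)+yP_N(u)/4\}.$$
For the second structure, use $f_i'$, $g_i'$ and $-P_N$. In arm 0 of both structures, use $f_i=g_i=u^i/4$ and omit the $P_N$ term.

Every observed probability in arm 1 is a linear combination of the inner products in condition 2, so the observed laws agree. Each $f_i$ is the conditional mean of a bounded function of $S_1$, and each $g_i$ is the conditional mean of a bounded function of $S_3$. Density of the spans gives Assumption 5. The initial spaces supply all bridge functions of order at most $\ell$ in arm 1. In arm 0, every polynomial has bridge functions.

Finally, $m_0=0$, $m_1=\pm P_N/4$ and $\int P_N\,d\mu_1=0$. Hence
$$\tau=\pm\frac{p_0}{4}\int P_N\,d\mu_0.$$
By Rodrigues' formula and $N$ integrations by parts, the last integral is a nonzero multiple of
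$$\int_{-1}^1(1-u^2)^N(2+u)^{-N-1}\,du>0.$$
The two effects are therefore nonzero and have opposite signs. ∎
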